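\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dep{\operatorname{dep}}
\newcommand\hit{\operatorname{hit}}
\newcommand\capa{\operatorname{cap}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\ga{\alpha}
\newcommand\go{\omega}
\newcommand\eps{\varepsilon}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cC{\mathcal C}
\newcommand\bbZ{\mathbb Z}
\newcommand\tX{\widetilde X}
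\newcommand\tY{\widetilde Y}
\newcommand\tZ{\widetilde Z}

\title[Subtree sizes in uniform spanning trees]
{The sum of powers of subtree sizes for uniform spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_n(\ga)$ be the sum of the $\ga$th powers of all subtree sizes in a random rooted tree with $n$ vertices. For conditioned Galton--Watson trees, Fill and Janson found normal fluctuations when $\Re\ga<0$, and a non-normal limit, common to all offspring laws of finite variance, when $\Re\ga>0$. We treat uniform spanning trees, for which no branching property is available.

The Fill--Janson limit law holds, with all moments and on the whole half-plane $\Re\ga>0$, for high-dimensional transitive graphs. These include tori of dimension at least five, hypercubes and transitive expanders. In the plane the picture is different: for the wired spanning tree of a disc, the centered sums divided by $n^{\ga+5/8}$ converge to a nontrivial random analytic function on $\Re\ga>-\frac18$. To the left of the two thresholds, on tori and on the disc respectively, the fluctuations are normal with variance of order $n$.

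The main tool is a concentration estimate, valid at every scale, for the size of the subtree spanned by a random set of vertices.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

For a vertex $v$ of a finite rooted tree $T$, let $T_v$ be the subtree formed by $v$ and its descendants. Many tree parameters can be written as \emph{additive functionals}
\begin{equation}\label{F}
F(T)=\sum_{v\in T}f(T_v)
\end{equation}
with a simple \emph{toll function} $f$. The tolls $|T|^\ga$ form the basic family, because $\ga$ determines whether small or large subtrees matter most. Given a random rooted tree $\cT_n$ with $n$ vertices and $\ga\in\mathbb C$, put
\begin{equation}\label{X}
X_n(\ga):=\sum_{v\in\cT_n}|\cT_{n,v}|^\ga,\qquad \tX_n(\ga):=X_n(\ga)-\E X_n(\ga).
\end{equation}
Then $X_n(1)-n$ is the total path length, $nX_n(1)-X_n(2)$ is the Wiener index, and $X_n'(0)$ is the shape functional.

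Suppose first that $\cT_n$ is a conditioned Galton--Watson tree with offspring mean $1$ and variance $\sigma^2\in(0,\infty)$. Following work in \cite{FK,J16,DDS,ADN,CES}, Fill and Janson \cite[Theorems 1.1, 1.2 and 1.10]{FJ} proved that $n^{-1/2}\tX_n(\ga)$ is asymptotically normal for $\Re\ga<0$, whereas
\begin{equation}\label{FJ}
\frac{\sigma\tX_n(\ga)}{n^{\ga+1/2}}\dto\tY(\ga)\quad(\Re\ga>0),\qquad
\frac{\sigma X_n(\ga)}{n^{\ga+1/2}}\dto Y(\ga)\quad(\Re\ga>\tfrac12).
\end{equation}
The convergence is that of random analytic functions. The limits are not normal, they are the same for all offspring laws, and their moments obey an explicit recursion. The line $\Re\ga=0$ was later treated in \cite{FJW}.

How far does this universality reach? The proofs just cited rest on the branching property. Nor is convergence to the Brownian continuum random tree enough. For $\Re\ga<\frac12$ the sum \eqref{X} is dominated by subtrees of bounded size, which a scaling limit does not see, and \eqref{FJ} describes a term of lower order. For instance, a mixture of two Galton--Watson models with the same $\sigma$ has the usual scaling limit, but in general fluctuations of order $n$ in this range.

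We answer the question for uniform spanning trees, both in high dimensions and in the plane. We write $H_{>\kappa}$ and $H_{<\kappa}$ for the half-planes $\Re\ga>\kappa$ and $\Re\ga<\kappa$, and $\cH(D)$ for the space of analytic functions on $D$ with locally uniform convergence.

Let $G_n$ be connected vertex-transitive graphs with $n$ vertices, where $n\to\infty$ along some sequence. Let $p_s(x,y)$ be the transition probabilities of lazy random walk on $G_n$, and let $t_{\rm mix}$ be the least $s$ such that $|np_s(x,y)-1|\le\frac12$ for all $x,y$. We call the sequence \emph{high-dimensional} if, for some $\theta<\infty$ and $\eps_0>0$,
\begin{equation}\label{HD}
\sum_{0\le s\le\sqrt n}(s+1)p_s(x,x)\le\theta,\qquad t_{\rm mix}=o(n^{1/2-\eps_0}).
\end{equation}
Examples are the tori $\bbZ_N^d$ with fixed $d\ge5$, hypercubes, transitive expanders and complete graphs. Let $\cT_n$ be a uniform spanning tree of $G_n$, rooted at a fixed vertex $o$.

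Under \eqref{HD}, Peres and Revelle \cite[Theorem 1.2]{PR} found numbers $\beta_n$, bounded away from $0$ and $\infty$, with the following property. The distances in $\cT_n$ between finitely many independent uniform vertices, divided by $\beta_n\sqrt n$, converge jointly to the corresponding distances in the continuum random tree coded by twice the normalized Brownian excursion. One may take $\beta_n=\beta(d)$ for tori, and $\beta_n=1$ for hypercubes and complete graphs. Archer, Nachmias and Shalev \cite{ANS} strengthened this to Gromov--Hausdorff--Prokhorov convergence.

\begin{theorem}\label{T1}
For uniform spanning trees of any high-dimensional sequence of graphs,
\begin{align}
\frac{\tX_n(\ga)}{\beta_nn^{\ga+1/2}}&\dto\tY(\ga)\qquad\text{in }\cH(H_{>0}),\label{t1a}\\
\frac{X_n(\ga)}{\beta_nn^{\ga+1/2}}&\dto Y(\ga)\qquad\text{in }\cH(H_{>1/2}),\label{t1b}
\end{align}
where $\tY$ and $Y$ are the limits in \eqref{FJ}. All moments converge, including absolute and mixed moments.
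\end{theorem}

In the plane both the normalization and the threshold change. Let $V_N:=\{x\in\bbZ^2:|x|<N\}$. The \emph{wired disc} is the graph obtained from $\bbZ^2$ by merging all vertices outside $V_N$ into a single vertex $o$, which is the root. Here $n=|V_N|+1$.

\begin{theorem}\label{T2}
For uniform spanning trees of wired discs, there is a random analytic function $\tY_{\rm pl}$ such that
\begin{equation}\label{t2}
n^{-\ga-5/8}\tX_n(\ga)\dto\tY_{\rm pl}(\ga)\qquad\text{in }\cH(H_{>-1/8}).
\end{equation}
On $H_{>3/8}$ the uncentered functions $n^{-\ga-5/8}X_n(\ga)$ converge as well.

Outside a set of $\ga$ with no accumulation point in $H_{>-1/8}$, the variable $\tY_{\rm pl}(\ga)$ is non-degenerate. For real $\ga>\frac38$ outside this set, it is not normal.
\end{theorem}

The half-plane in \eqref{t2} contains $0$. Thus the centered planar shape functional, divided by $n^{5/8}$, converges in distribution to $\tY_{\rm pl}'(0)$. The next theorem shows that both thresholds are exact.

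\begin{theorem}\label{T3}
Consider either the tori $\bbZ_N^d$ with fixed $d\ge5$, and put $\kappa:=0$, or the wired discs, and put $\kappa:=-\frac18$. Then
\begin{equation}\label{t3}
n^{-1/2}\tX_n(\ga)\dto\widehat X(\ga)\qquad\text{in }\cH(H_{<\kappa}),
\end{equation}
where the real and imaginary parts of the variables $\widehat X(\ga)$ are centered and jointly normal. Moreover, $n^{-1}\E|\tX_n(\ga)|^2\to\E|\widehat X(\ga)|^2>0$ for every $\ga\in H_{<\kappa}$.
\end{theorem}

All three theorems come from estimates for
\begin{equation}\label{Z}
Z_n(q):=\sum_{v\in\cT_n}\bigl(1-e^{-q|\cT_{n,v}|}\bigr),\qquad\tZ_n(q):=Z_n(q)-\E Z_n(q),\qquad q>0.
\end{equation}
This is a smoothed count of the subtrees with more than $1/q$ vertices, and $X_n$ is essentially its Mellin transform. In high dimensions the estimate is as follows.

\begin{theorem}\label{TZ}
For a high-dimensional sequence and every $p<\infty$, there is $C_p$ such that, for all $n$ and all $q>0$,
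\begin{equation}\label{tz}
\|\tZ_n(q)\|_p\le C_p\sqrt n\,\log^5(e+nq).
\end{equation}
\end{theorem}

The logarithm is that of $nq$ and not of $n$, so nothing is lost at the macroscopic scale $q\asymp1/n$. This is what allows $\Re\ga$ to be any positive number in Theorem~\ref{T1}.

\begin{remark}
Here is a heuristic for the thresholds. Suppose that subtrees of size $k$ have height about $k^\zeta$. The tree splits into about $n/k$ pieces of size $k$, and each contains about $k^\zeta$ vertices whose subtrees have size of order $k$. If the pieces were independent, scale $k$ would contribute fluctuations of order $(n/k)^{1/2}k^{\Re\ga+\zeta}$. Large scales then dominate when $\Re\ga>\frac12-\zeta$. We have $\zeta=\frac12$ in high dimensions and $\zeta=\frac58$ in the plane. The threshold $1-\zeta=\frac38$ for the planar mean agrees with the subtree size exponent found in \cite{MDM}.
\end{remark}

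\begin{remark}
Normal fluctuations of local patterns in lattice spanning trees were obtained by Kassel and Wu \cite{KW}. The contribution of Theorem~\ref{T3} is to treat non-local tolls all the way to the threshold.

Several of our tools are borrowed. Passing from large $\ga$ to small $\ga$ by tightness of analytic functions is the method of \cite{FJ}. Section~\ref{S:hit} uses the last-intersection argument of \cite{Law91}, and capacity and domination arguments of the kind found in \cite{PR,Hut,MNS,ANS}. Chaining in Wilson's algorithm appears in \cite{Sch,BM11}. Martingales were combined with one-edge couplings by Pemantle and Peres \cite{PP}. Their inequality uses the worst-case effect of an edge, which is far too large here. The new step is Lemma~\ref{Llip}, which bounds the \emph{expected} effect of one additional root.
\end{remark}

\begin{problem}
We do not treat dimensions $3$ and $4$, or the critical lines $\Re\ga=\kappa$. What happens there? Is $\ga=0$ the only exceptional point in Theorem~\ref{T2}?
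\end{problem}

Section~\ref{S:prel} collects known facts. Section~\ref{S:gen} reduces the non-normal limit theorems to estimates for $Z_n$. Sections~\ref{S:hit} and~\ref{S:conc} treat high dimensions, Section~\ref{S:plane} the plane, and Section~\ref{S:normal} the normal phase.

\section{Preliminaries and notation}\label{S:prel}

\subsection{Uniform spanning forests}
Let $G=(V,E)$ be a finite connected graph and let $\emptyset\ne W\subseteq V$. Let $\cF^W$ be uniform among the spanning forests in which every component contains exactly one vertex of $W$, its root. This is the uniform spanning tree of $G$ with $W$ merged into one vertex. We write $\go$ for a random walk and $\tau_U:=\min\{s\ge0:\go_s\in U\}$. For the following facts see \cite[Chapters 4 and 10]{LP}.

\begin{itemize}
\item[(F1)] \emph{Wilson's algorithm.} The path in $\cF^W$ from $x$ to $W$ is distributed as the loop-erasure of a walk (lazy or not) from $x$, stopped at $\tau_W$. If such paths are revealed one after another up to a stopping time, and $U$ is their union with $W$, then the rest of the forest is conditionally distributed as $\cF^U$.
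\item[(F2)] \emph{Negative association} \cite{FM}. Increasing functions of disjoint sets of edges of a uniform spanning tree have non-positive covariance.
\item[(F3)] \emph{Monotonicity.} If $W\subseteq W'$, there is a coupling with $\cF^{W'}\subseteq\cF^W$. Also, the uniform spanning tree of a connected subgraph of $G$ stochastically dominates the restriction to that subgraph of the uniform spanning tree of $G$.
\item[(F4)] The uniform spanning tree is a determinantal process with a symmetric kernel \cite{BP}. Hence the number of its edges in a fixed set is distributed as a sum of independent Bernoulli variables \cite{HKPV}.
\end{itemize}

\subsection{Random marks}\label{SS:marks}
Let every vertex receive marks at the times of its own Poisson process of rate $1$, independently of $\cF^W$. Let $S_t=S_t^W$ be the union of $W$ and the vertex sets of the forest paths to $W$ from the vertices marked by time $t$.

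By (F1), $(S_t)$ is a Markov chain. In state $U$, each $x\in V$ starts a walk at rate $1$. The walk is stopped at $\tau_U$, and its loop-erasure is added to $U$. Given the paths revealed by time $t$, the rest of the forest is $\cF^{S_t}$.

The \emph{branch} from $x$ to $S_t$ is the forest path from $x$ towards $W$, stopped at its first vertex in $S_t$. Let $\Delta(x,S_t)$ be its number of edges, and put
\[
\Lambda_t=\Lambda_t^W:=\max_x\Delta(x,S_t^W).
\]

\subsection{Random analytic functions}\label{SS:an}
We use the following consequence of \cite[Section 2.2]{FJ}. Let $g_n$ be random analytic functions on a domain $D$, and suppose that $\sup_n\E|g_n(\ga)|$ is locally bounded. Suppose also that the finite-dimensional distributions converge on a set with an accumulation point in $D$. Then $g_n$ converges in distribution in $\cH(D)$, and the law of the limit is determined by those finite-dimensional limits.

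\subsection{Further notation}
The depth of $v$ is $\dep(v)$, and $u\wedge v$ is the last common ancestor of $u$ and $v$. We write $\|\cdot\|_p$ for the $L^p$ norm, and a tilde denotes centering. Constants $C$ and $c$ are positive and may change from line to line. They may depend on the sequence of graphs and on parameters shown as subscripts.

\section{Tightness and a general limit theorem}\label{S:gen}

In this section $\cT_n$ is any random rooted tree with $n$ vertices. For $0<\Re\ga<1$ we have $s^\ga=\frac{\ga}{\Gamma(1-\ga)}\int_0^\infty(1-e^{-qs})q^{-1-\ga}\dd q$. Therefore
\begin{align}
X_n(\ga)&=\frac{\ga}{\Gamma(1-\ga)}\int_0^\infty Z_n(q)q^{-1-\ga}\dd q,&&0<\Re\ga<1,\label{mel}\\
\tX_n(\ga)&=\frac{\ga}{\Gamma(1-\ga)}\int_0^\infty\tZ_n(q)q^{-1-\ga}\dd q,&&\Re\ga<1.\label{melc}
\end{align}
The larger range in \eqref{melc} follows by analytic continuation, since $\tZ_n(q)=O(\min(q,e^{-q}))$ for fixed $n$.

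\begin{theorem}\label{TG}
Let $a_n\to\infty$, $p\ge2$, $0<\lambda<1$ and $\kappa<\lambda$. Let $x_1,x_2,\dots$ be independent uniform vertices of $\cT_n$. Assume the following.
\begin{itemize}
\item[(a)] The finite-dimensional distributions of $(\dep(x_i\wedge x_j)/a_n)_{i,j\ge1}$ converge.
\item[(b)] For all small $\eps>0$, all $u>0$ and all $n$,
\[
\E Z_n(u/n)\le Ca_n\min(u,u^\lambda),\qquad
\|\tZ_n(u/n)\|_p\le C_\eps a_n\min(u,u^{\kappa+\eps}).
\]
\end{itemize}
Put $Y_n(\ga):=X_n(\ga)/(a_nn^\ga)$. Then $\tY_n$ converges in distribution in $\cH(H_{>\kappa})$, and $Y_n$ converges in distribution in $\cH(H_{>\lambda})$. On these half-planes they are bounded in $L^p$, locally uniformly in $\ga$. The limit laws depend only on the limit law in \textup{(a)}.
\end{theorem}

\begin{proof}
Substitute $q=u/n$ in \eqref{mel} and \eqref{melc}. By (b) and Minkowski's inequality, $\sup_n\|\tY_n(\ga)\|_p$ is locally bounded for $\kappa<\Re\ga<1$, and $\sup_n|\E Y_n(\ga)|$ is locally bounded for $\lambda<\Re\ga<1$. If $b\in(\lambda,1)$ and $\Re\ga\ge b$, then $|Y_n(\ga)|\le Y_n(b)$. This proves the $L^p$ bounds.

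For an integer $k\ge2$, let $J_k:=1+\min_{i\le k}\dep(x_1\wedge x_i)$. This is the number of $v$ with $x_1,\dots,x_k\in\cT_{n,v}$, so $Y_n(k)=a_n^{-1}\E(J_k\mid\cT_n)$.

Fix $A>0$ and let $A_n:=\lceil Aa_n\rceil$. If $\dep(v)\ge A_n$, then $A_n|\cT_{n,v}|\le X_n(1)$, and hence $|\cT_{n,v}|/n\le Y_n(1)/A$. Consequently
\[
a_n^{-1}\E\bigl((J_k-A_n)_+\mid\cT_n\bigr)=a_n^{-1}\sum_{\dep(v)\ge A_n}\Bigl(\frac{|\cT_{n,v}|}n\Bigr)^k\le\frac{Y_n(1)^2}{A}.
\]
So $Y_n(k)$ is within $O(A^{-1}+AM^{-1/2})$ in $L^1$ of the average of $\min(J_k,A_n)/a_n$ over $M$ disjoint $k$-tuples of samples. These averages converge jointly by (a). Letting $M\to\infty$ and then $A\to\infty$, we see that the variables $Y_n(k)$, $k\ge2$, converge jointly, to a law determined by (a).

For $\ga\in[3,4]$, approximate $x^{\ga-2}$ on $[0,1]$ within $\eps$ by a polynomial. This approximates $Y_n(\ga)$ within $\eps Y_n(2)$ by a linear combination of the $Y_n(k)$, $k\ge2$. Hence the finite-dimensional distributions of $Y_n$ converge on $[3,4]$. The means converge too, by the $L^2$ bound, so the same holds for $\tY_n$. Section~\ref{SS:an} completes the proof.
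\end{proof}

\section{Hitting estimates in high dimensions}\label{S:hit}

In this section and the next, $G=G_n$ satisfies \eqref{HD}, $n$ is large, and walks are lazy. The kernel $p_s$ is symmetric, and $r_s:=p_s(x,x)$ does not depend on $x$. Let $\pi$ be the uniform distribution on $V$, and put
\[
a:=\frac1{\theta+2},\qquad m:=\Bigl\lfloor\frac{a\sqrt n}4\Bigr\rfloor,\qquad\hit(U):=\max_x\E_x\tau_U.
\]
Since $m\ge t_{\rm mix}$, we have $\frac1{2n}\le p_s(x,y)\le\frac2n$ for $s\ge m$. The quantity $\hit(U)$ decreases as $U$ grows. By the Markov property, if $\hit(U)\le K\sqrt n$ then
\begin{equation}\label{geom}
\P_x\bigl(\tau_U>J\lceil2K\sqrt n\rceil\bigr)\le2^{-J},\qquad J=1,2,\dots
\end{equation}
We always assume $K\ge1$.

\subsection{Hitting the marked subtree}
Call $j$ a \emph{cut time} of a walk stopped at $U$ if $j<\tau_U$ and $\go[0,j]\cap\go[j+1,\tau_U]=\emptyset$. In that case $\go_j$ belongs to the loop-erasure.

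\begin{lemma}\label{Lcut}
If\/ $\hit(U)\le K\sqrt n$ and $0\le j<\ell\le a\sqrt n/(8K)$ are integers, then for every $z$,
\begin{equation}\label{cut}
1\ge\sum_x\P_x(\go_j=z,\ j\text{ is a cut time})\ge\frac a4-\P_z(\tau_U\le j).
\end{equation}
\end{lemma}

\begin{proof}
Let $\go,\go'$ be independent walks from $z$. Reversing the first $j$ steps shows that the sum is the probability that $\go'[0,j]$ avoids both $U$ and $\go[1,\tau_U]$. So it suffices to show that $\go'[0,\ell)$ avoids $\go[1,\tau_U]$ with probability at least $a/4$.

For the moment, kill each walk with probability $n^{-1/2}$ per step. Let $b$ be the probability that $(0,0)$ is then the only pair $(i,i')$ with $\go_i=\go'_{i'}$. By transitivity, $b$ does not depend on $z$. The set of such pairs is finite, so it has a maximal element in the coordinatewise order. The Markov property gives
\[
1\le b\sum_{s\ge0}(s+1)(1-n^{-1/2})^sr_s\le b(\theta+2).
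\]
Thus $b\ge a$. Each walk is killed within $m$ steps with probability at most $a/4$. Hence, without killing, $\go[1,m]$ avoids $\go'[0,m]$ with probability at least $a/2$.

Finally, the probability that $\go$ visits $\go'[0,\ell)$ at a time in $(m,\tau_U]$ is at most
\[
\sum_{s>m}\P_z(\tau_U\ge s-m)\frac{2\ell}n\le\frac{2\ell K}{\sqrt n}\le\frac a4.\qedhere
\]
\end{proof}

For $t\ge0$ define
\[
h_t:=\max\bigl(1,\min(\sqrt n,t^{-1/2})\bigr),\qquad L_t:=\log(e+nt).
\]

\begin{lemma}\label{Lhit}
Let $\hit(W)\le K\sqrt n$. For a walk started at any vertex $w$ and independent of $(S_t^W)$,
\begin{equation}\label{lhit}
\P(\tau_{S_t}>yK^2h_t)\le Ce^{-cy^{2/3}},\qquad t\ge0,\ y>0.
\end{equation}
The same bound holds with $\Delta(w,S_t)$ in place of $\tau_{S_t}$.
\end{lemma}

\begin{proof}
We first show that, for integers $\ell$,
\begin{equation}\label{once}
\P(\tau_{S_t}<2\ell)\ge c\qquad\text{if }\ell\le a\sqrt n/(8K)\text{ and }t\ell^2\ge1.
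\end{equation}
Fix $U\supseteq W$ and put $\psi(U):=\P_w(\tau_U<2\ell)$. Consider a pair of walks $(\go,\go')$ under the measure $\mu:=\P_w\otimes\sum_x\P_x$. If $\go[0,\ell)$ meets $U$, let $Q:=0$. Otherwise let $Q$ count the pairs $0\le i,j<\ell$ such that $\go_i=\go'_j$ and $j$ is a cut time of $\go'$. Lemma~\ref{Lcut} and \eqref{HD} give
\[
\int Q\dd\mu\ge\ell^2\Bigl(\frac a4-2\psi(U)\Bigr),\qquad
\int Q^2\dd\mu\le\sum_{0\le i,i',j,j'<\ell}r_{|i-i'|+|j-j'|}\le4\theta\ell^2.
\]
By the Cauchy--Schwarz inequality, $\mu(Q>0)\ge\ell^2(a/4-2\psi(U))_+^2/(4\theta)$.

In state $U$, consider the rate at which the chain $(S_s)$ first meets $\go[0,\ell)$. Its average over $\go$ is at least $\mu(Q>0)$. Let $\psi_t:=\E\psi(S_t)$, which increases with $t$. Jensen's inequality gives
\[
\psi_t\ge\P\bigl(S_t\cap\go[0,\ell)\ne\emptyset\bigr)\ge\frac{t\ell^2}{4\theta}\Bigl(\frac a4-2\psi_t\Bigr)_+^2,
\]
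and \eqref{once} follows.

Now let $1/n\le t\le1$, let $J\ge1$ be an integer, and put $\ell:=\lceil(J/t)^{1/2}\rceil$. If $\ell\le a\sqrt n/(8K)$, apply \eqref{once} successively to $J$ intervals of length $t/J$ for the marks and $J$ intervals of length $2\ell$ for the walk. This gives $\P(\tau_{S_t}\ge2J\ell)\le(1-c)^J$. If $\ell$ is larger, then $K\sqrt n\le8K^2\ell/a$, and \eqref{geom} gives $\P(\tau_{S_t}>CK^2J\ell)\le2^{-J}$. Since $J\ell\le2J^{3/2}h_t$, we obtain \eqref{lhit}.

For $t<1/n$ use \eqref{geom}, and for $t>1$ use $S_t\supseteq S_1$. The last assertion follows from (F1).
\end{proof}

\begin{lemma}\label{Lcov}
If\/ $\hit(W)\le K\sqrt n$, then $\|\Lambda_t^W\|_p\le C_pK^2h_tL_t^{3/2}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $t_0:=t$ and $t_{j+1}:=\max(4t_j,1/n)$, and let $J$ be the first index with $t_J\ge1$. For $j<J$, let $M_j$ be the maximum of $\Delta(x,S_{t_j})$ over the vertices $x$ marked during $(t_j,t_{j+1}]$, with $\max\emptyset:=0$. Let $M_J:=\Lambda_{t_J}$.

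Every vertex of $S_{t_{j+1}}\setminus S_{t_j}$ lies on a branch counted in $M_j$, so $\Lambda_t\le\sum_{j\le J}M_j$. The set of $x$ counted in $M_j$ has expected size $O(1+nt_j)$, and is independent of the forest and of $S_{t_j}$. Lemma~\ref{Lhit} and a union bound give $\|M_j\|_p\le C_pK^2h_{t_j}L_{t_j}^{3/2}$. Finally sum over $j$, using $h_{t_j}\le C2^{-j}h_t$ and $L_{t_j}\le L_t+Cj$.
\end{proof}

\subsection{A good starting set}
The lemmas above need $\hit(W)$ to be of order $\sqrt n$, which fails for $W=\{o\}$. We show that a few steps of Wilson's algorithm produce a suitable set.

Put $\capa(A):=\P_\pi(\tau_A<m)$. From any vertex, a walk hits $A$ within $2m$ steps with probability at least $\capa(A)/2$. Hence
\begin{equation}\label{hitcap}
\hit(A)\le4m/\capa(A).
\end{equation}
For vertices $z_1,\dots,z_k$, not necessarily distinct, define the energy $I:=\sum_{i,j}\sum_{s<m}p_s(z_i,z_j)$. Under $\P_\pi$, the number of pairs $(s,i)$ with $s<m$ and $\go_s=z_i$ has mean $mk/n$ and second moment at most $2mI/n$. Thus
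\begin{equation}\label{energy}
\capa(\{z_1,\dots,z_k\})\ge\frac{mk^2}{2nI}.
\end{equation}
For the first $\ell\le m$ positions of a walk,
\begin{equation}\label{EI}
\E I=\sum_{i,j<\ell}\sum_{s<m}r_{|i-j|+s}\le2\theta\ell.
\end{equation}
Taking $\ell=1$ shows that $\hit(\{x\})\le Cn$. Taking $\ell=m$ shows that there is a deterministic set $W_0$ with
\begin{equation}\label{W0}
|W_0|\le\sqrt n,\qquad\hit(W_0)\le C\sqrt n.
\end{equation}

\begin{lemma}\label{Lbr}
Let $1\le M\le a\sqrt n/8$, and suppose that $|U|\le M\sqrt n$ and $\hit(U)\le M\sqrt n$. Let $\gamma$ be the loop-erasure of a walk started from $\pi$ and stopped at $U$. Then $\hit(\gamma)\le CM\sqrt n$ with probability at least $a/32$.
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor a\sqrt n/(8M)\rfloor$. Averaging \eqref{cut} over $z$, we see that each $j<\ell$ is a cut time with probability at least $a/4-\ell|U|/n\ge a/8$. So with probability at least $a/16$ there are at least $a\ell/16$ such cut times. By \eqref{EI}, the energy of $\go[0,\ell)$ exceeds $64\theta\ell/a$ with probability at most $a/32$. When the first event occurs and the second does not, \eqref{energy}, applied to the positions at these cut times, gives $\capa(\gamma)\ge cm\ell/n\ge c/M$. Now use \eqref{hitcap}.
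\end{proof}

Let $x_1,x_2,\dots$ be independent uniform vertices, independent of $\cT_n$, and let $\gamma_{ij}$ be the path in $\cT_n$ between $x_i$ and $x_j$.

\begin{lemma}\label{Lpair}
There is $C_1$ such that, for every $k\ge1$, the following holds with probability at least $1-Ce^{-ck^{1/3}}$. For some $i,j\le3k$, the path $\gamma_{ij}$ has at most $2k\sqrt n$ edges and satisfies $\hit(\gamma_{ij})\le C_1k^2\sqrt n$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. We may also assume that $4k^2\le a\sqrt n/8$, since otherwise $i=j$ works.

By (F3), couple $\cF:=\cF^{W_0}\subseteq\cT_n$, independently of the $x_i$. Let $U_i$ be the union of $W_0$ and the paths in $\cF$ from $x_1,\dots,x_i$ to $W_0$. Put $\delta:=a/192$. We discard two bad events.

First, by \eqref{geom} and \eqref{W0}, each of the first $3k$ paths has at most $k\sqrt n$ edges, except with probability $Ce^{-ck}$. Then $|U_{3k}|\le4k^2\sqrt n$.

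Second, if $P$ is an independent Poisson variable with mean $k$, then $U_P$ has the law of $S^{W_0}_{k/n}$, and $\P(P>2k)\le e^{-ck}$. Lemma~\ref{Lhit} and Markov's inequality show that
\begin{equation}\label{quench}
\P_\pi(\tau_{U_{2k}}>\delta\sqrt n\mid U_{2k})\le\delta
\end{equation}
except with probability $Ce^{-ck^{1/3}}$.

Now consider step $i$ of Wilson's algorithm, where $2k<i\le3k$. Suppose that \eqref{quench} holds and that $|U_{i-1}|\le4k^2\sqrt n$. Given the past, the walk from $x_i$ to $U_{i-1}$ ends in $W_0$ with probability at most
\[
\delta+(\delta\sqrt n+1)|W_0|/n\le a/64.
\]
So by Lemma~\ref{Lbr}, with conditional probability at least $a/64$, the new branch $\gamma$ ends in $U_{i-1}\setminus W_0$ and has $\hit(\gamma)\le Ck^2\sqrt n$. The probability that neither bad event occurs and all $k$ trials fail is at most $(1-a/64)^k$.

A successful branch ends on the path from some $x_j$ with $j<i$. Then $x_i$ and $x_j$ are joined in $\cF$ by a path that contains $\gamma$ and has at most $2k\sqrt n$ edges. Since $\cF\subseteq\cT_n$, this path is $\gamma_{ij}$.
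\end{proof}

Let $k_*$ be the least $k$ for which the subtree of $\cT_n$ spanned by $o,x_1,\dots,x_{3k}$ has $\hit\le C_1k^2\sqrt n$, and let $W_*$ be the vertex set of this subtree. By (F1), given this subtree, the rest of $\cT_n$ is $\cF^{W_*}$.

\begin{lemma}\label{Lseed}
After division by $\sqrt n$, the diameter of $\cT_n$, the size $|W_*|$ and the quantity $\hit(W_*)$ are bounded in every $L^p$, $p<\infty$.
\end{lemma}

\begin{proof}
Given $\gamma_{ij}$, the rest of $\cT_n$ is $\cF^{\gamma_{ij}}$. Suppose that $\gamma_{ij}$ is as in Lemma~\ref{Lpair}, and apply Lemma~\ref{Lcov} with $t=0$ and $K=C_1k^2$. The conditional probability that some vertex is at tree distance more than $k^5\sqrt n$ from $\gamma_{ij}$ is then at most $C_pk^{-p}$. Summing over $i,j\le3k$, we get
\[
\P\bigl(\operatorname{diam}\cT_n>4k^5\sqrt n\bigr)\le Ce^{-ck^{1/3}}+C_pk^{2-p}
\]
for every $p$. This proves the first claim. The other two follow because $\P(k_*>k)\le Ce^{-ck^{1/3}}$ and $|W_*|\le1+3k_*\operatorname{diam}\cT_n$.
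\end{proof}

\section{Proofs of Theorems \ref{TZ} and \ref{T1}}\label{S:conc}

Put $\varphi_q(W):=\E|S_q^W|$. The next lemma is the central estimate. Adding a root may change $S_q$ by about $q^{-1/2}$ vertices, but it does so only with probability about $q^{1/2}$.

\begin{lemma}\label{Llip}
If\/ $\hit(W)\le K\sqrt n$, $w\notin W$ and $0\le q\le\log n$, then
\begin{equation}\label{lip}
|\varphi_q(W\cup\{w\})-\varphi_q(W)|\le CK^4L_q^3.
\end{equation}
\end{lemma}

\begin{proof}
By (F3), couple $\cF':=\cF^{W\cup\{w\}}\subseteq\cF:=\cF^W$. Use the same marks for both forests, independent of the coupling. Primes refer to $\cF'$. Counting edges shows that $\cF'$ is $\cF$ with a single edge removed, say the edge from $u$ to its parent $v$. The component $\cC$ of $w$ in $\cF'$ consists of $u$ and its descendants in $\cF$.

Let $A_t$ be the event that some vertex of $\cC$ is marked by time $t$. Vertices outside $\cC$ have the same path to the roots in both forests. Hence $|S_q'|=|S_q|+1$ off $A_q$.

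On $A_q$, let $x$ be the first vertex of $\cC$ to be marked. For $y\in\cC$, the path from $y$ to $W$ in $\cF$ is covered by the paths in $\cF'$ from $y$, $u$ and $v$ to their roots. Therefore $|S_q\setminus S'_q|\le2\Lambda'_q$. Conversely, let $y\in\cC$ be marked by time $q$. The path from $y$ to $w$ is covered by the path from $y$ to $x$, which lies in $S_q$, and the path from $x$ to $w$. Let $D$ be the number of edges of the latter path. We have shown that
\begin{equation}\label{diff}
\bigl||S'_q|-|S_q|\bigr|\le1+(2\Lambda_q'+D)\mathbf 1_{A_q}.
\end{equation}
The right-hand side depends only on $\cF'$ and the marks, so we need no further information about the coupling.

Generate $(S_t')$ by walks as in Section~\ref{SS:marks}. On $A_q$, the walk started at $x$ ends at $w$, and its duration is at least $D$. For a set $U\ni w$ and $s\ge1$, time reversal gives
\[
\sum_z\P_z(\tau_U=s,\ \go_s=w)=\sum_yp_1(w,y)\P_y(\tau_U\ge s).
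\]
For $s=0$ the left-hand side equals $1$. Together with Lemma~\ref{Lhit}, this bounds the expected number and the expected total duration of the walks that end at $w$:
\begin{align}
\P(A_q)&\le\int_0^q\max_y\E_y(1+\tau_{S_t'})\dd t\le CK^2\int_0^qh_t\dd t\le CK^2qh_q,\label{PA}\\
\E(D;A_q)&\le\int_0^q\max_y\E_y\tau_{S_t'}^2\dd t\le CK^4\int_0^qh_t^2\dd t\le CK^4(L_q+q).\label{ED}
\end{align}
Here the expectations are over both the walk and $S_t'$.

Interchanging the marks in the two halves of $(0,q]$ leaves $\Lambda_q'$ unchanged. Hence $\E(\Lambda_q';A_q)\le2\E(\Lambda_q';A_{q/2})$. The event $A_{q/2}$ is determined by the paths revealed by time $q/2$. Given these paths, $\Lambda_q'$ is distributed as $\Lambda^U_{q/2}$ with $U=S'_{q/2}$. By Lemma~\ref{Lcov} and \eqref{PA},
\begin{equation}\label{EL}
\E(\Lambda_q';A_q)\le CK^4qh_q^2L_q^{3/2}\le CK^4(1+q)L_q^{3/2}.
\end{equation}
Since $q\le\log n$ implies $q\le L_q$, the lemma follows from \eqref{diff}, \eqref{ED} and \eqref{EL}.
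\end{proof}

\begin{lemma}\label{Lmart}
If\/ $\hit(W)\le K\sqrt n$ and $0<q\le\log n$, then
\[
\bigl\||S_q^W|-\varphi_q(W)\bigr\|_p\le C_pK^6\sqrt n\,L_q^5.
\]
\end{lemma}

\begin{proof}
The process $M_t:=\varphi_{q-t}(S_t)$, $0\le t\le q$, is a martingale from $\varphi_q(W)$ to $|S_q|$. Its paths are piecewise smooth, so its quadratic variation $[M]$ is the sum of its squared jumps. A mark at time $t$ adds at most $\Lambda_{t-}$ vertices to the current set. Adding them one at a time and using Lemma~\ref{Llip}, we see that the jump of $M$ is at most $CK^4L_q^3\Lambda_{t-}$ in absolute value.

Let $t_0:=0$ and $t_j:=4^{j-1}/n$ for $j\ge1$, and let $P_j$ be the number of marks in $(t_j,t_{j+1}]$. Then
\[
[M]_q\le CK^8L_q^6\sum_{j:\,t_j<q}P_j\Lambda_{t_j}^2.
\]
The variable $P_j$ is Poisson with mean $O(1+nt_j)$. For $t_j<q$, Lemma~\ref{Lcov} gives
\[
\|P_j\Lambda_{t_j}^2\|_p\le C_pK^4(1+nt_j)h_{t_j}^2L_q^3\le C_pK^4n(1+t_j)L_q^3.
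\]
Since $\sum_{t_j<q}(1+t_j)\le CL_q$, we obtain $\|[M]_q\|_p\le C_pK^{12}nL_q^{10}$. The Burkholder--Davis--Gundy inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TZ}]
If $q>\log n$, then $n-1\le Z_n(q)\le n$, and there is nothing to prove. Let $q\le\log n$, and put $K_*:=\max(1,\hit(W_*)/\sqrt n)$.

Realize $\cF^{W_*}$ as the rest of $\cT_n$, and add independent marks. A vertex $v\notin W_*$ belongs to $S_q^{W_*}$ exactly when $\cT_{n,v}$ contains a vertex marked by time $q$. Therefore
\begin{equation}\label{ZS}
0\le\E\bigl(|S_q^{W_*}|\bigm|\cT_n,W_*\bigr)-Z_n(q)\le|W_*|.
\end{equation}
Apply Lemma~\ref{Lmart} conditionally on $W_*$. With Jensen's inequality and Lemma~\ref{Lseed}, this gives
\[
\|Z_n(q)-\varphi_q(W_*)\|_p\le C_p\sqrt n\,L_q^5.
\]

Let $(W_*',K_*')$ be an independent copy of $(W_*,K_*)$. Compare each of the two sets with $W_*\cup W_*'$, one vertex at a time. By Lemma~\ref{Llip},
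\[
|\varphi_q(W_*)-\varphi_q(W_*')|\le CL_q^3\bigl(K_*^4|W_*'|+(K_*')^4|W_*|\bigr).
\]
Lemma~\ref{Lseed} now yields $\|\varphi_q(W_*)-\E\varphi_q(W_*)\|_p\le C_p\sqrt n\,L_q^3$, and \eqref{tz} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We apply Theorem~\ref{TG} with $a_n=\beta_n\sqrt n$, $\kappa=0$, $\lambda=\frac12$ and arbitrary $p$. Condition (a) is the theorem of Peres and Revelle, because by transitivity the root may be taken uniformly at random.

For $u\le1$ we have $Z_n(u/n)\le uX_n(1)/n\le u(1+\operatorname{diam}\cT_n)$, so (b) follows from Lemma~\ref{Lseed}. For $u\ge1$, the second bound in (b) follows from Theorem~\ref{TZ}. The first is trivial when $u\ge n$. When $q=u/n\in[1/n,1]$, it follows from \eqref{ZS} and Lemmas~\ref{Lhit} and~\ref{Lseed}:
\[
\E Z_n(q)\le\E|W_*|+\int_0^q\sum_x\E\Delta(x,S_t^{W_*})\dd t\le C\sqrt n+Cn\sqrt q\le C\sqrt{nu}.
\]

Thus the left-hand sides of \eqref{t1a} and \eqref{t1b} converge, and the limit laws are the same for all high-dimensional sequences. For the complete graph, $\cT_n$ is a uniform labelled tree. This is a conditioned Galton--Watson tree with Poisson offspring, so that $\sigma=\beta_n=1$, and \eqref{FJ} identifies the limits. Boundedness in every $L^p$ gives the convergence of moments.
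\end{proof}

\section{The planar case}\label{S:plane}

Now $\cT_n$ is the uniform spanning tree of the wired disc, $S_t:=S_t^{\{o\}}$, and walks are simple. We regard a path to $o$ as a lattice path ending outside $V_N$. We regard $S_t$ as a connected subset of $\bbZ^2$ that contains $\bbZ^2\setminus V_N$. We use three known results.

\begin{itemize}
\item[(P1)] Let $D\subset\bbZ^2$ be finite with connected complement, and let $\gamma$ be the loop-erasure of a walk from $x\in D$, stopped on leaving $D$. For $r\ge1$, the number of vertices of $\gamma$ within distance $r$ of $D^c$ exceeds $yr^{5/4}$ with probability at most $Ce^{-cy}$. If $D$ contains the ball of radius $r$ about $x$, then $\E|\gamma|\ge cr^{5/4}$. This is \cite[Theorems 5.8 and 6.7]{BM10}, in the form \cite[Theorem 2.2]{BM11}, combined with the fact that the growth function is of order $r^{5/4}$ \cite{Law14}.
\item[(P2)] Let $z_1,\dots,z_k$ be distinct points of the open unit disc, and let $\gamma_i^N$ be the path in $\cT_n$ from $\lfloor Nz_i\rfloor$ to the boundary, scaled by $1/N$. These paths converge jointly in distribution in the Hausdorff metric. Each limit is a simple curve, a radial $\mathrm{SLE}_2$. See \cite[Theorem 1.1 and Corollary 1.2]{LSW} and \cite{Sch}.
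\item[(P3)] There is a constant $\check c>0$ such that, if each edge is traversed in time $\check cN^{-5/4}$, then each $\gamma_i^N$ converges in distribution as a parametrized curve, together with its duration. The limit is parametrized by its $\frac54$-dimensional Minkowski content. See \cite{LV}, and the statement in \cite[Section 3]{HS}.
\end{itemize}

The theorem of \cite{LV} concerns a fixed analytic domain and a walk from the origin, while rounding displaces our disc by $O(1)$ relative to the starting point. This does not affect (P3). Indeed, stop one walk at each of the two circles. With probability $1-o(1)$ the two loop-erasures differ only in end segments of diameter at most $N^{3/4}$, and by (P1) these have $o(N^{5/4})$ steps.

\subsection{The variance}
Let $R_t(x)$ be the largest Euclidean distance from $x$ to a point of its branch to $S_t$.

\begin{lemma}\label{Lp1}
For $0<t\le1$, $x\in V_N$ and $y>0$,
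\[
\P\bigl(R_t(x)>yt^{-1/2}\bigr)+\P\bigl(\Delta(x,S_t)>yt^{-5/8}\bigr)\le Ce^{-cy^{1/3}}.
\]
\end{lemma}

\begin{proof}
Let $J$ be a large integer and put $r:=Jt^{-1/2}$. Cover the ball of radius $6Jr$ about $x$ by $O(J^2)$ squares of side $r/2$. Except with probability $CJ^2e^{-cJ^2}$, each square contains a marked vertex or a vertex outside $V_N$. Then every point of the ball is within distance $r$ of $S_t$.

Condition on such an $S_t$. It is connected and infinite, so it meets every circuit in the annulus with radii $2r$ and $4r$ that surrounds a point of the ball. Hence a walk from such a point hits $S_t$ before moving a distance $4r$ with probability at least $c$. Therefore the walk from $x$ hits $S_t$ before moving a distance $5Jr$, except with probability $e^{-cJ}$. In that case its loop-erasure lies within distance $r$ of $S_t$. By (P1), it has at most $Jr^{5/4}$ steps outside a further event of probability $Ce^{-cJ}$. Since $5Jr=5J^2t^{-1/2}$ and $Jr^{5/4}=J^{9/4}t^{-5/8}$, the lemma follows.
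\end{proof}

For $0<q\le1$, let $b(z)\in\bbZ^2$ be the endpoint of the branch from $z$ to $S_q$, and put
\[
\varrho(x):=\max\{|z-x|:z\in V_N,\ b(z)=b(x)\}.
\]

\begin{lemma}\label{Lp2}
For $0<q\le1$, $x\in V_N$ and $y\ge1$, we have $\P(\varrho(x)>yq^{-1/2})\le Ce^{-cy^{1/3}}$.
\end{lemma}

\begin{proof}
Put $\psi(z):=yq^{-1/2}+|z-x|$, $t_j:=4^jq$ and $\eps_j:=(3/4)^j/100$. Let $J$ be the last index with $t_J\le1$. For $j<J$, let $A_j$ be the set of vertices of $V_N$ marked during $(t_j,t_{j+1}]$, and let $A_J:=V_N$. The event $\{z\in A_j\}$ has probability at most $4t_j$ and is independent of $R_{t_j}(z)$. By Lemma~\ref{Lp1}, the probability that $R_{t_j}(z)>\eps_j\psi(z)$ for some $j\le J$ and $z\in A_j$ is at most
\[
C\sum_{j\ge0}4^jq\sum_{z\in\bbZ^2}\exp\Bigl(-c\bigl[(3/2)^j(y+|z-x|\sqrt q)\bigr]^{1/3}\Bigr)\le Ce^{-cy^{1/3}}.
\]

Suppose that this does not happen. The path from any $z$ to $b(z)$ consists of at most one piece for each $j$, and piece $j$ is part of a branch from $A_j$ to $S_{t_j}$. Along that piece, $\psi$ changes by a factor of at most $(1+\eps_j)/(1-\eps_j)$. The product of these factors is less than $1.1$. Hence $b(z)=b(x)$ implies $\psi(z)\le1.21\psi(x)$, and so $|z-x|\le yq^{-1/2}$.
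\end{proof}

\begin{lemma}\label{Lp3}
For all $q>0$, we have $\|\tZ_n(q)\|_2\le C\sqrt n\,q^{-1/8}$ and $\E Z_n(q)\le1+Cnq^{3/8}$.
\end{lemma}

\begin{proof}
Let $g(s):=se^{-qs}$ and $D(q):=\sum_{v\ne o}g(|\cT_{n,v}|)$. Then $Z_n'(q)=D(q)+ne^{-qn}$. For $v\ne o$,
\begin{equation}\label{gmark}
g(|\cT_{n,v}|)=\sum_{x\in\cT_{n,v}}\P(v\notin S_q\mid\cT_n).
\end{equation}
For a given $x$, exactly $\Delta(x,S_q)$ vertices $v\notin S_q$ satisfy $x\in\cT_{n,v}$. By Lemma~\ref{Lp1}, $\E D(q)\le Cnq^{-5/8}$ for $q\le1$. This gives the bound on the mean, which is trivial for $q>1$.

For $A\subseteq V_N$, let $I_A$ indicate that $A$ is the vertex set of some $\cT_{n,v}$. Then $D(q)=\sum_Ag(|A|)I_A$. Split the event $\{I_A=1\}$ according to the tree on $A$ and the edge that leaves $A$. Each part is exactly the event that all other edges incident to $A$ are absent, because a spanning tree must then use the remaining ones. So (F2) gives $\Cov(I_A,I_B)\le0$ whenever $A$ and $B$ are at distance more than $1$. Since $g\ge0$,
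\begin{equation}\label{pairs}
\Var D(q)\le\E\sum_{u,v\ne o}g(|\cT_{n,u}|)\,g(|\cT_{n,v}|)\,\mathbf 1\{\operatorname{dist}(\cT_{n,u},\cT_{n,v})\le1\}.
\end{equation}

Let $q\le1$. Apply \eqref{gmark} to the two factors with two independent sets of marks, the second indicated by primes. If $x\in\cT_{n,u}$ and $u\notin S_q$, then $b$ is constant on $\cT_{n,u}$, so $\cT_{n,u}$ lies within distance $\varrho(x)$ of $x$. Thus the right-hand side of \eqref{pairs} is at most
\[
\sum_{x,x'}\E\Bigl[\Delta(x,S_q)\Delta(x',S_q')\,\mathbf 1\{|x-x'|\le\varrho(x)+\varrho'(x')+1\}\Bigr].
\]
By H\"older's inequality and Lemmas~\ref{Lp1} and~\ref{Lp2}, this is at most $Cnq^{-5/4}q^{-1}$.

For $q>1$, the right-hand side of \eqref{pairs} is at most $e^{-2(q-1)}$ times its value at $q=1$. Hence $\|\widetilde D(q)\|_2\le C\sqrt n\,q^{-9/8}$ for all $q>0$. The lemma follows from $\tZ_n(q)=-\int_q^\infty\widetilde D(t)\dd t$.
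\end{proof}

\subsection{The limit}
The next lemma is a finite-domain counterpart of a result of Holden and Sun \cite{HS} for the whole plane.

\begin{lemma}\label{Lp4}
Condition \textup{(a)} of Theorem~\ref{TG} holds with $a_n=n^{5/8}$.
\end{lemma}

\begin{proof}
Since $n\sim\pi N^2$, it suffices to prove joint convergence of $N^{-5/4}\dep(x_i\wedge x_j)$ for $x_i=\lfloor Nz_i\rfloor$ with fixed distinct $z_i$. We can then integrate over the $z_i$.

Parametrize the paths as in (P3), starting from the boundary. Each limiting parametrization is a measurable function of the trace. So (P2) and (P3) give joint convergence of the parametrized paths to simple curves $\gamma_i$. Their durations give the entries with $i=j$.

For $i\ne j$, put $s_N:=\check cN^{-5/4}\dep(x_i\wedge x_j)$, and let $s$ be a subsequential limit, taken jointly with the curves. If $s>0$, then $\gamma_i=\gamma_j$ on $[0,s]$. We claim that $\gamma_j(u)\notin\gamma_i$ for $u>s$. This determines $s$ as a function of the two curves, and so proves the lemma.

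In Wilson's algorithm, generate the path from $x_i$ first and then run the walk from $x_j$. If this walk comes within distance $\eps N$ of the first path, then it is stopped before moving a further distance $\sqrt\eps N$, except with probability $C\eps^{1/4}$. This is the Beurling estimate \cite[Theorem 6.8.1]{LL}. Outside the exceptional event, every point $\gamma_j^N(u)$ with $u\ge s_N$ is either at distance at least $\eps$ from $\gamma_i^N$, or within distance $2\sqrt\eps$ of $\gamma_j^N(s_N)$. This is a closed condition, so it holds in the limit with probability at least $1-C\eps^{1/4}$. Letting $\eps\to0$, we find that almost surely $\gamma_j(u)\in\gamma_i$ and $u\ge s$ imply $\gamma_j(u)=\gamma_j(s)$. Since $\gamma_j$ is simple, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Theorem~\ref{TG} with $a_n=n^{5/8}$, $p=2$, $\kappa=-\frac18$ and $\lambda=\frac38$. Condition (a) is Lemma~\ref{Lp4}. For $u\ge1$, (b) is Lemma~\ref{Lp3}. For $u\le1$, it follows from $Z_n(q)\le q\sum_x(\dep(x)+1)$, because $\|\dep(x)\|_2\le CN^{5/4}$ by (P1). This proves the convergence.

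Suppose that $\tY_{\rm pl}$ vanishes identically almost surely. In the notation of Theorem~\ref{TG}, $Y_n(1)$ and $Y_n(2)$ then converge in probability to constants $c_1$ and $c_2$. The lower bound in (P1) gives $c_1>0$. H\"older's inequality $Y_n(1)\le Y_n(\frac12)^{2/3}Y_n(2)^{1/3}$ then gives $c_2>0$. Let $m_n:=\max_{v\ne o}|\cT_{n,v}|/n$. Since $Y_n(2)\le m_nY_n(1)+o(1)$, we get a contradiction once we show that
\begin{equation}\label{small}
\liminf_{n\to\infty}\P(m_n<\eps)>0\qquad\text{for every }\eps>0.
\end{equation}

Fix a small $\delta>0$, and consider the vertical chords of the disc at abscissas $j\delta N$, where $|j|\delta\le1-\delta$. Begin Wilson's algorithm with one walk on each chord, started at distance $\delta N$ below its upper end. With probability at least $c_\delta$ for large $N$, each of these walks stays within horizontal distance $\delta N/4$ of its chord and exits through the lower half of the circle. Condition on these walks, and suppose that this occurs. The resulting branches are disjoint, and every vertex is within distance $3\delta N$ of one of them or of the boundary.

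Next run walks from two uniform vertices. As in Lemma~\ref{Lp1}, both stop before moving a distance $\sqrt\delta N$, except with probability $Ce^{-c/\sqrt\delta}$. If they do, the two vertices can lie in a common $\cT_{n,v}$ with $v\ne o$ only if their abscissas differ by at most $3\sqrt\delta N$. So the conditional mean of $m_n^2$ is $O(\sqrt\delta)$, which proves \eqref{small}.

Thus $\tY_{\rm pl}$ is not almost surely the zero function. By the identity theorem, the set of $\ga$ with $\tY_{\rm pl}(\ga)=0$ almost surely has no accumulation point in $H_{>-1/8}$. For all other $\ga$ the variable is non-degenerate, because its mean is zero. For real $\ga>\frac38$ it is bounded below by $-\lim\E Y_n(\ga)$, so it cannot be a non-degenerate normal variable.
\end{proof}

\section{The case $\Re\ga<\kappa$}\label{S:normal}

In this section the graph is the torus $\bbZ_N^d$ with $d\ge5$, or the wired disc, for which $d:=2$. We begin with tolls of finite support, using the block method of Newman \cite{New}.

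Let $\chi_e$ indicate that $e\in\cT_n$, and put $\chi(I):=\sum_{e\in I}\chi_e$. Let $g$ be a complex function of $(\chi_e)_{e\in I}$, and $h$ a complex function of $(\chi_e)_{e\notin I}$. Suppose that changing one coordinate changes $g$ by at most $A$ and $h$ by at most $B$. Then
\begin{equation}\label{newman}
|\Cov(g,h)|\le4AB\Var\chi(I).
\end{equation}
Indeed, for real $g$ and $h$ the functions $A\chi(I)\pm g$ and $B\chi(I^c)\pm h$ are increasing. Apply (F2) with both signs equal to $+$, then with both equal to $-$, and add. This gives $\Cov(g,h)\le-AB\Cov(\chi(I),\chi(I^c))$. The last expression equals $AB\Var\chi(I)$, since the total number of edges is constant. Finally replace $g$ by $-g$, and treat real and imaginary parts separately.

For a toll $f$ depending only on the size, let $F_n:=\sum_vf(|\cT_{n,v}|)$ and $s_N(f):=n^{-1/2}\|\widetilde F_n\|_2$.

\begin{lemma}\label{Lloc}
Let $f$ be real and supported on $\{1,\dots,k\}$, with $|f|\le1$.
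\begin{itemize}
\item[(i)] We have $s_N(f)\le Ck^d$.
\item[(ii)] The limit $s:=\lim_Ns_N(f)$ exists, and $n^{-1/2}\widetilde F_n$ converges in distribution to a centered normal variable with variance $s^2$.
\item[(iii)] For tori, $|s_N(f)-s_{N'}(f)|\le C$ whenever $N,N'\ge(2k)^{(2d+1)^2}$.
\end{itemize}
The constants do not depend on $f$ or $k$.
\end{lemma}

\begin{proof}
We may assume $n>2k$. For the disc, let $\eta_v:=f(|\cT_{n,v}|)$ for $v\ne o$. For the torus, let $\eta_v:=f(|A|)$ if there is a connected set $A\ni v$ with $|A|\le k$ such that exactly one tree edge leaves $A$, and this edge is incident to $v$. There is at most one such set, and we put $\eta_v:=0$ if there is none. Then $\eta_v=f(|\cT_{n,v}|)$ unless $v$ is within distance $k$ of $o$.

In both cases $F_n=\sum_v\eta_v+O(k^d)$, and $\eta_v$ depends only on the $O(k^d)$ edges within lattice distance $k$ of $v$. Extend $\eta_v$ to all configurations of these edges, with values in $[-1,1]$.

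For any set $U$ of vertices,
\begin{equation}\label{varU}
\Var\sum_{v\in U}\eta_v\le Ck^{2d}|U|.
\end{equation}
To see this, fix $v$. Only $O(k^d)$ of the variables $\eta_{v'}$ share an edge with $\eta_v$. The covariance of $\eta_v$ with the sum of the others is $O(k^{2d})$, by \eqref{newman} and the bound $\Var\chi(I)\le|I|$ from (F4). This proves \eqref{varU} and (i).

Let $4k\le R\le N/2$. Pack the torus or the disc with disjoint boxes $B$ of side $R$, leaving $O(nR/N)$ vertices uncovered. Let $E_B$ be the set of edges inside $B$, and let $F_B$ be the sum of $\eta_v$ over those $v$ whose $k$-neighbourhood lies in $B$. Put
\[
\eps:=k^d(k/R+R/N)^{1/2}.
\]
By \eqref{varU}, $\|\widetilde F_n-\sum_B\widetilde F_B\|_2\le C\eps\sqrt n$.

Every component of the tree inside $B$ reaches the boundary of $B$. So $\chi(E_B)$ takes values in an interval of length $O(R^{d-1})$, and (F4) gives $\Var\chi(E_B)\le CR^{d-1}$. Changing one edge changes $F_B$ by $O(k^d)$. Apply \eqref{newman} with $I=E_B$ for each box in turn, first to the sums and then to their exponentials. For fixed real $u$, we obtain
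\begin{gather}
\Bigl|s_N(f)-\Bigl(\frac1n\sum_B\Var F_B\Bigr)^{1/2}\Bigr|\le C\eps,\label{blockvar}\\
\Bigl|\E e^{\mathrm iu\widetilde F_n/\sqrt n}-\prod_B\E e^{\mathrm iu\widetilde F_B/\sqrt n}\Bigr|\le C_u(\eps+\eps^2).\label{blockchf}
\end{gather}

The free and wired spanning trees of large boxes have the same local limit, the uniform spanning forest of $\bbZ^d$ \cite{Pem}. Let $\sigma_R^2$ be $R^{-d}\Var F_B$, computed for this forest. Fix $R$. By (F3), the law of the configuration on $E_B$ converges to its law in the forest, uniformly over all boxes except $o(n)$ boxes near the boundary of the disc. Hence $n^{-1}\sum_B\Var F_B\to\sigma_R^2$. Since the $F_B$ are bounded, the product in \eqref{blockchf} tends to $e^{-u^2\sigma_R^2/2}$. Letting $R\to\infty$ proves (ii). Note also that $\sigma_R\le Ck^d$.

For (iii) we need a rate. Take a box of side $N-1$ in the torus. On its edges, both the tree of the torus and the forest of $\bbZ^d$ lie stochastically between the wired and the free tree of the box, by (F3). The expected numbers of edges that the last two have inside the box differ by $O(N^{d-1})$. So on some translate of $E_B$ in the box, they differ by $O(R^d/N)$. Under a monotone coupling, the probability that two configurations differ is at most the expected difference of their edge counts. Thus the laws of the torus tree and of the forest on this translate are at total variation distance $O(R^d/N)$. By translation invariance, the same holds for every $B$.

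Since $|F_B|\le R^d$, we have $|R^{-d}\Var F_B-\sigma_R^2|\le CR^{2d}/N$. Together with \eqref{blockvar}, this gives
\[
|s_N(f)-\sigma_R|\le Ck^d\bigl(k/R+R^{2d}/N\bigr)^{1/2}.
\]
The right-hand side is bounded if $R=(2k)^{2d+1}$ and $N\ge R^{2d+1}$. This proves (iii).
\end{proof}

Part (iii) lets us apply Theorem~\ref{TZ} on a torus whose size is adapted to $q$.

\begin{lemma}\label{Lq}
For tori with $d\ge5$ and $0<q\le1$, we have $\|\tZ_n(q)\|_2\le C\sqrt n\log^5(e/q)$.
\end{lemma}

\begin{proof}
Let $f(j):=e^{-qj}$, so that $s_N(f)=n^{-1/2}\|\tZ_n(q)\|_2$. Put $k:=\lceil q^{-2}\rceil$ and $N_0:=(2k)^{(2d+1)^2}$. For $N\le N_0$ the claim follows from Theorem~\ref{TZ}, since then $\log n\le C\log(e/q)$.

By Lemma~\ref{Lloc}(i), truncating $f$ at $k$ changes $s_N(f)$ by at most $C\sum_{j>k}j^de^{-qj}\le C$, for every $N$. So for $N>N_0$, Lemma~\ref{Lloc}(iii) gives $s_N(f)\le s_{N_0}(f)+C$.
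\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas~\ref{Lq} and~\ref{Lp3}, $n^{-1/2}\|\tZ_n(q)\|_2\le C_\eps q^{\kappa-\eps}$ for $q\le1$ and every $\eps>0$. By Lemma~\ref{Lloc}(i), the same quantity is at most $Ce^{-q}$ for $q\ge1$. Hence \eqref{melc} shows that $n^{-1/2}\tX_n(\ga)$ is bounded in $L^2$, locally uniformly on $H_{<\kappa}$.

For fixed $\ga\in H_{<\kappa}$, the contribution of $q<\delta$ to $n^{-1/2}\tX_n(\ga)$ tends to $0$ in $L^2$ as $\delta\to0$, uniformly in $n$. The rest of \eqref{melc} is a centered additive functional whose toll at size $j$ is $O(e^{-\delta j})$. By Lemma~\ref{Lloc}(i), we may truncate this toll with an arbitrarily small error. Thus $n^{-1/2}\tX_n(\ga)$ is approximated in $L^2$, uniformly in $n$, by functionals with tolls of finite support. Lemma~\ref{Lloc}(ii) and the Cram\'er--Wold device give joint normal limits, with convergence of second moments. Section~\ref{SS:an} then gives \eqref{t3}.

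It remains to show that the variance is positive. Consider the subtrees $\cT_{n,v}$ whose vertex set is a unit square of the lattice. A given square away from $o$ is such a set with probability at least $c$. Indeed, we can require all edges leaving the square but one to be absent, one edge at a time. Each of them lies on a cycle of bounded length in the remaining graph, so it is absent with conditional probability at least $c$.

These squares are disjoint. Condition on the collection of squares and on all tree edges not inside them. The trees inside the squares are then independent and uniform among four possibilities. Two possibilities have subtree sizes $4,3,2,1$, and two have sizes $4,2,1,1$. All other subtree sizes are fixed by the conditioning. Therefore
\[
\E|\tX_n(\ga)|^2\ge cn|3^\ga-1|^2
\]
for large $n$, and $3^\ga\ne1$ because $\Re\ga<0$.
\end{proof}

\end{document}
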